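# A Chern plateau throughout the self-consistent Born gap of a topological Anderson Chern insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of monolayer MnBi₄Te₇ indicate that disorder produces a topological Anderson Chern insulator (TACI), because the two spin blocks lose their band inversions at different disorder strengths. We study such blocks analytically when the orbital hybridization $A$ is small compared with the hopping $t$. In a closed-form dome of disorder strengths and Fermi energies, we prove that the infinite block is gapless, Anderson localized, and has Chern number $\pm1$. The dome is the entire gap of the limiting self-consistent Born equation. It includes the strong-disorder side, where the scattering rate is comparable to the gap, and it closes at $W\propto A\sqrt{\ln(t/A)}$. Adding a narrow second block gives a rigorous sequence from quantum spin Hall state to TACI to normal insulator. The Hall plateau can exceed the clean gap by an arbitrarily large factor.

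---

Disorder can create a quantized Hall response as well as destroy one. The topological Anderson insulator was found numerically by Li *et al.* [1], and Groth *et al.* [2] explained its onset by the self-consistent Born approximation (SCBA). Re-entrant transitions were studied by solving the SCBA numerically [3]. In magnetic systems disorder can act selectively on the two spin blocks and produce a Chern phase [4,5].

Following an experiment on monolayer MnBi₄Te₇ [6], Yin *et al.* [7] simulated a two-block model of this material. They found that a time-reversal-broken quantum spin Hall (QSH) state becomes a TACI, with a plateau much wider than the clean gap, and finally a normal insulator. Their evidence consists of finite-size transport calculations and an SCBA density-of-states criterion.

Rigorous results cover weaker scattering. Panati, Rojas-Molina and Rossi [8] prove that an existing Chern number survives small disorder. The closest work is by Bal [9], who proves that an interface index of disordered continuum models equals that of the Born-homogenized operator, even when rare regions fill the gap. There the disorder acts through an energy-independent Born shift. No upper disorder boundary appears, and localization is not addressed.

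Here we treat a regime in which scattering changes the gap by a factor of order one and eventually closes it. The SCBA then takes the Abrikosov–Gor'kov form [10], as Zittartz found for excitonic insulators [11]. We prove localization and quantization throughout its gap. The main tool is the sharp matrix concentration theory of Refs. [12,13]. Related ideas are the renormalized expansion at band edges [14] and the use of matrix concentration for the Anderson model [15].

**Model and phase diagram.** On the square lattice, each spin block of Ref. [7] has the form

$$
h(k)=\begin{pmatrix}m_e+t_e\kappa & A\bar\gamma\\ A\gamma & m_h-t_h\kappa\end{pmatrix},
\tag{1}
$$

where $\kappa=4-2\cos k_1-2\cos k_2$, $\gamma=\sin k_1+i\chi\sin k_2$, $t_e,t_h>0$ and $\chi=\pm1$. We set $H=h+V$, with independent on-site energies on every orbital, uniform in $[-W/2,W/2]$. Their variance is $\sigma^2=W^2/12$.

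The clean block is inverted when $0<m_h-m_e<4(t_e+t_h)$. Its gap then contains $E_0=(t_hm_e+t_em_h)/(t_e+t_h)$, and we orient the plane so that its Chern number is $\chi$.

We call $H$ *localized at $E$* if $G(z)=(H-z)^{-1}$ satisfies

$$
\sup_{\eta\ne0}\mathbb E\,\|G(x,y;E+i\eta)\|^{1/4}\le Ce^{-c|x-y|^{1/6}}.
\tag{2}
$$

When (2) holds uniformly on an interval, it implies pure point spectrum and dynamical localization there [16, Ch. 7]. It also implies [17] that, for the Fermi projection $\Pi$,

$$
\mathcal C=2\pi i\,\mathbb E\operatorname{tr}\langle0|\Pi[[x_1,\Pi],[x_2,\Pi]]|0\rangle
$$

is an integer and equals the zero-temperature Hall conductance in units of $e^2/h$.

Fix $t_e,t_h$ and define

$$
\alpha=\frac{A}{\sqrt{t_et_h}},\qquad L=\ln\frac1{\alpha^2},\qquad r=\frac{t_e^2+t_h^2}{2t_et_h},
$$

$$
W_*=\frac Ar\sqrt{\frac{48L}{\pi}},\qquad
\mu_*=\Big(\frac{\alpha L}{\pi r}\Big)^2,\qquad
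\Delta_*=\frac{2A^2L}{\pi r(t_e+t_h)}.
\tag{3}
$$

We measure the clean inversion, the disorder and the Fermi energy by dimensionless numbers $b,s,\varepsilon$:

$$
m_h-m_e=(t_e+t_h)\,b\mu_*,\qquad W^2=sW_*^2,\qquad E=E_c+\varepsilon\Delta_*.
$$

Here $E_c=E_0+\sigma^2(t_h^{-1}-t_e^{-1})I_0$, and $\mu$ is the unique positive solution of

$$
\mu=b\mu_*+\frac{\sigma^2}{t_et_h}I_0,\qquad I_0=\frac1{4\pi}\ln\frac{32}{\mu}.
\tag{4}
$$

**Theorem 1.** *Let $\mathcal K$ be a compact subset of the dome*

$$
s>0,\qquad b+s>s^2,\qquad |\varepsilon|<\big[(b+s)^{1/3}-s^{2/3}\big]^{3/2}.
\tag{5}
$$

*There is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$ and $(b,s,\varepsilon)\in\mathcal K$:*

1. *$E$ belongs almost surely to the spectrum of $H$.*
2. *$H$ is localized at $E$, with constants in (2) that depend on $\alpha$ but are uniform on $\mathcal K$.*
3. *$\mathcal C=\chi$.*

The dome is nonempty exactly when $b>-1/4$. It occupies the range

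$$
\max(0,s_-)<W^2/W_*^2<s_+,\qquad s_\pm=\tfrac12\big(1\pm\sqrt{1+4b}\big).
\tag{6}
$$

For $-1/4<b<0$ the clean block is a normal insulator, so disorder creates the topology. At $b=0$ the clean gap vanishes, while the dome reaches the full width $\Delta_*/4$ at $s=1/8$.

**The self-consistent Born approximation.** We first find the effective medium. Below, $\lesssim$ and $O(\cdot)$ are uniform on $\mathcal K$ as $\alpha\to0$, and $\langle\cdot\rangle$ is the Brillouin-zone average.

Put $Z=\operatorname{diag}(1/t_e,1/t_h)$ and

$$
\hat H=Z^{1/2}(H-E)Z^{1/2}=\hat H_0+U,\qquad
\hat H_0=\begin{pmatrix}\kappa-a_e&\alpha\bar\gamma\\ \alpha\gamma&a_h-\kappa\end{pmatrix},
$$

with $a_e=(E-m_e)/t_e$ and $a_h=(m_h-E)/t_h$. On orbital $j$, the potential $U$ has variance $g_j=\sigma^2/t_j^2$. Let $\mathcal S(Y)=\mathbb E[UYU]$. The SCBA is the equation $\hat H_0=T+\mathcal S(T^{-1})$ for the effective operator $T$.

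Define

$$
\delta=\alpha\sqrt\mu,\qquad \Delta=\frac{2t_et_h\delta}{t_e+t_h},\qquad \zeta=\frac{g_e+g_h}{8\delta}.
$$

The parameter $\zeta$ compares the scattering rate with the hybridization gap. Equation (4) gives $\mu/\mu_*\to b+s$. Hence

$$
\frac{\Delta}{\Delta_*}\to\sqrt{b+s},\qquad \zeta\to\frac{s}{\sqrt{b+s}},\qquad
g_j\asymp\delta\asymp\alpha^2L,\qquad \mu\asymp\delta L.
$$

Consider the Abrikosov–Gor'kov equation

$$
\frac{E-E_c}{\Delta}=\lambda\Big(1-\frac{\zeta}{\sqrt{1-\lambda^2}}\Big).
\tag{7}
$$

Its right side increases in $\lambda$ as long as $\zeta(1-\lambda^2)^{-3/2}<1$. On that branch it takes all values of modulus less than $(1-\zeta^{2/3})^{3/2}$. In the limit $\alpha\to0$ this is exactly condition (5). Thus, on $\mathcal K$, there is a solution for which $|\lambda|$ and $\zeta(1-\lambda^2)^{-3/2}$ both stay below $1$ uniformly. With this solution set

$$
u=\lambda\delta,\qquad J_0=\frac{\lambda}{4\sqrt{1-\lambda^2}},\qquad
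\mu'=\mu+\frac{t_h-t_e}{t_e+t_h}\Big(u+\frac{\sigma^2J_0}{t_et_h}\Big),
$$

$$
T=\begin{pmatrix}\kappa-\mu'-u&\alpha\bar\gamma\\ \alpha\gamma&\mu'-\kappa-u\end{pmatrix},\qquad
\Sigma=\hat H_0-T,\qquad \varphi(k)=\frac1{|\kappa-\mu|+\delta}.
$$

**Lemma 1.** *Both eigenvalues of $T(k)$ have modulus $\asymp1/\varphi(k)$. The matrix $\Sigma$ is constant and diagonal, with $\|\Sigma\|\lesssim\sigma^2L$. For some $\theta<1$ independent of $\alpha$,*

$$
\Sigma=\mathcal S(T^{-1})+O(\delta L^{-1/2}),\qquad
\mathcal S(T^{-1}Z^2T^{-1})\le\theta^2Z^2.
\tag{8}
$$

The proof is in Sec. S1. The second relation in (8) expresses the stability of the SCBA solution. It is all we need in place of a small scattering rate.

**From finite samples to localized states.** Define an interpolation $H_\tau$, $0\le\tau\le1$, by

$$
Z^{1/2}(H_\tau-E)Z^{1/2}=T+\tau^2\Sigma+\tau U.
\tag{9}
$$

Then $H_1=H$. The factor $\tau^2$ keeps the effective medium equal to $T$ along the whole path.

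For a square $B$ of side $\ell\in3\mathbb N$, $\ell\ge6$, let $R_B(z)$ be the resolvent with periodic boundary conditions. Let $B^\circ$ be the concentric square of side $\ell/3$, and $\partial B$ the outermost layer of sites. Call $B$ *$\rho$-good at $z$* if $\|1_{B^\circ}R_B(z)1_{\partial B}\|\le\rho$.

**Proposition 2.** *Let $\ell$ be the multiple of $3$ nearest to $L^6/\alpha$. With probability $1-o(1)$, uniformly in $\tau$ and on $\mathcal K$, the square $B$ is $e^{-L^2}$-good for $H_\tau$ at every $z=E+i\eta$.*

**Lemma 3.** *Consider a translation-invariant nearest-neighbor two-orbital operator plus independent uniform on-site energies of width $w>0$. There is $c_0>0$, depending only on a bound for the hopping amplitudes, with the following property. Suppose that $\rho\le c_0\min(1,w)/\ell^2$, and that for each $\eta\neq0$ a square of side $\ell$ is $\rho$-good at $E+i\eta$ with probability at least $1-c_0$. Then (2) holds.*

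*Moreover, $\mathcal C$ is constant along any continuous path of such operators on which (2) holds uniformly.*

These are proved in Secs. S2 and S3.

*Proof of Theorem 1.* Constant potentials lie in the support of the disorder. The almost-sure spectrum therefore contains $\operatorname{sp}(h)+[-W/2,W/2]$ [16, Ch. 3]. Since $m_e\in\operatorname{sp}(h)$ and $|E-m_e|\lesssim\alpha^2L^2\ll W$, statement 1 follows.

Choose $\tau_0$ by $\tau_0W=c\delta$, with $c$ small. For $\tau\le\tau_0$, Lemma 1 shows that (9) has a true gap at zero, so $\mathcal C$ is constant there.

For $\tau\ge\tau_0$, the disorder width is at least $c\delta\gtrsim e^{-L}$, while $\ell^2\asymp L^{12}e^L$. Thus $\rho=e^{-L^2}$ satisfies the condition of Lemma 3. Proposition 2 then gives (2) uniformly on this part of the path, and $\mathcal C$ is again constant.

At $\tau=0$, deforming $Z$ to the identity and $u$ to zero keeps the gap open. The result is a clean inverted block, because $0<\mu'<4$. Hence $\mathcal C=\chi$. ∎

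**Multiple phase transitions of two spin blocks.** Take a first block as above, with $b>0$ and $\chi=1$. Add an inverted block with primed parameters, $\chi'=-1$, $A'>0$ and $E_0'=E_0$. It has independent disorder of the same width $W$. Put $t'=\max(t_e',t_h',A')$.

**Theorem 2.** *There is an absolute constant $C_0$ such that the following hold for $\alpha<\alpha_0$.*

*(a) For sufficiently small $W$, the system at $E_0$ is a gapped QSH state with block Chern numbers $(1,-1)$.*

*(b) At every point of $\mathcal K$ with $W\ge C_0t'$, the system is localized with block Chern numbers $(1,0)$. It is a TACI.*

*(c) For $W\ge C_0\max(t',t_e,t_h,A)$, it is localized at all energies with block Chern numbers $(0,0)$.*

*(d) Suppose that, at the given $W$ and $E$, the two scalar Anderson models forming the second block at $A'=0$ satisfy (2). Then the conclusion of (b) holds for all sufficiently small $A'$, with no restriction on $t_e',t_h'$.*

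*Proof.* Statement (a) is the stability of a spectral gap.

If $W$ exceeds a constant times all hopping amplitudes of a block, the large-disorder theorem [18] gives (2) at every energy. The bound is uniform as the hoppings are scaled to zero, so Lemma 3 gives Chern number zero. This proves (c) and, with Theorem 1, (b).

For (d), first set $A'=0$. Extend $R_B1_{\partial B}f$, with $\|f\|=1$, by zero outside $B$. Applying $H-z$ gives a vector of norm at most $C(1+\|R_B\|)$, supported within one site of $\partial B$. By the Wegner estimate (S10), $\|R_B\|\le\ell^3$ with probability tending to one as $\ell\to\infty$. Together with (2) and Markov's inequality, this makes $B$ $\ell^{-3}$-good with probability tending to one, uniformly in $\eta$.

Fix a large $\ell$. On the same event, a hybridization $A'\le\ell^{-10}$ changes $R_B$ by $O(\ell^{-4})$. Lemma 3 therefore applies along the path $A'\to0$. At its end the Fermi projection is real, so its Chern number vanishes. ∎

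The clean gap is at most the direct gap of the first block on the curve $\kappa=b\mu_*$. This is at most $2A\sqrt{b\mu_*}=O(\sqrt b\,\Delta_*)$. At $s=1/8$, however, the dome is wider than $\Delta_*/4$. Choosing $b$ small, then $\alpha$ small, and then $t'\le W/C_0$ makes the ratio of plateau width to clean gap arbitrarily large.

The second block may instead be a normal insulator whose spectrum lies farther than $W/2$ from $E$. For $-1/4<b<0$, Theorem 1 then gives a TACI whose clean parent is trivial in both blocks.

**In conclusion,** for weak hybridization the whole SCBA gap (5) is a mobility gap with quantized Hall conductance. At fixed $b$, its upper disorder boundary is proportional to $A$ and depends on the bandwidth only through a logarithm. This suggests a reason for the separated critical strengths in Ref. [7], where exchange makes the two fitted hybridizations very unequal (1.02 and 4.62 eV Å).

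The result has three limits.

- It is asymptotic. The errors decay as powers of $1/L$, and we do not claim that the fitted MnBi₄Te₇ parameters satisfy $\alpha<\alpha_0$.
- It does not determine $\mathcal C$ outside the dome, where Ref. [7] finds a further part of the plateau and a zero-Hall-plateau regime.
- Starting from a QSH state, the unconditional statement needs a narrow second block. Pure point spectrum of the planar Anderson model at every disorder has been announced [19], but the hypothesis of Theorem 2(d) is stronger than that statement.

## References

[1] J. Li, R.-L. Chu, J. K. Jain and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009).
[2] C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).
[3] A. Yamakage *et al.*, arXiv:1011.5576; arXiv:1211.5026.
[4] L. Raymond, A. D. Verga and A. Demion, arXiv:1505.07145.
[5] T. Okugawa *et al.*, Phys. Rev. B **102**, 201405 (2020).
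[6] A. Wang *et al.*, arXiv:2501.04354.
[7] B. Yin, Y. Zhang, A. Wang, J. Shen, Z. Wang and Q. Wu, arXiv:2606.02733.
[8] G. Panati, C. Rojas-Molina and V. Rossi, arXiv:2604.27194.
[9] G. Bal, arXiv:2610.38150.
[10] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).
[11] J. Zittartz, Phys. Rev. **164**, 575 (1967).
[12] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. **234**, 419 (2023).
[13] T. Brailovskaya and R. van Handel, Geom. Funct. Anal. **34**, 1734 (2024); arXiv:2201.05142.
[14] A. Elgart, Duke Math. J. **146**, 331 (2009).
[15] A. Black, R. Drogin and F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, preprint (2025).
[16] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).
[17] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).
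[18] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
[19] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026).
[20] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
[21] F. Lehner, Amer. J. Math. **121**, 453 (1999); U. Haagerup and S. Thorbjørnsen, Ann. Math. **162**, 711 (2005).
[22] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); F. Germinet and A. Klein, *ibid.* **222**, 415 (2001).
[23] T. Richter and H. Schulz-Baldes, J. Math. Phys. **42**, 3439 (2001).

# Supplemental Materials

## S1. The self-consistent Born integrals

We prove Lemma 1. Note that $\mu'=\mu+O(\delta)$. With $\xi=\kappa-\mu'$,

$$
T^{-1}=\frac1d\begin{pmatrix}\xi+u&\alpha\bar\gamma\\ \alpha\gamma&u-\xi\end{pmatrix},\qquad d=\xi^2+\alpha^2|\gamma|^2-u^2.
$$

Split the zone at $|\xi|=\delta L^{1/2}$. We have $|\gamma|^2\le\kappa$ everywhere and $|\gamma|^2=\kappa+O(\kappa^2)$ near zero. Therefore:

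- In the inner region, $d=\xi^2+\omega^2+O(\delta^2L^{-1/2})$, where $\omega=\delta\sqrt{1-\lambda^2}\asymp\delta$.
- In the outer region, $d=\xi^2+O(\delta^2+\alpha^2|\xi|)$.

The eigenvalues $\pm(\xi^2+\alpha^2|\gamma|^2)^{1/2}-u$ thus have modulus $\asymp1/\varphi$.

The density of states of $\kappa$ near zero is $1/4\pi+O(\kappa)$. The square-lattice Green function has the standard expansion

$$
\mathrm{P.V.}\langle(\kappa-\mu')^{-1}\rangle=\frac1{4\pi}\ln\frac{32}{\mu'}+O(\mu'|\ln\mu'|).
$$

In the inner region, the leading parts of $\xi/d$ and $1/\xi$ are odd in $\xi$. The correction to $d$ contributes $O(L^{-1/2})$ to $\langle\xi/d\rangle$. In the outer region, $\xi/d-1/\xi=O((\delta^2+\alpha^2|\xi|)/|\xi|^3)$, which integrates to $O(1/L)$. Hence $\langle\xi/d\rangle=I_0+O(L^{-1/2})$.

The remaining averages are dominated by the inner region, up to relative errors $O(L^{-1/2})$. Integrating over $\xi$ gives

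$$
\langle u/d\rangle=J_0+O(L^{-1/2}),\qquad
\langle|T^{-1}_{ij}|^2\rangle=\frac{\delta^2}{8\omega^3}\big(1+O(L^{-1/2})\big)
\tag{S1}
$$

for all four entries $ij$. Here we used $\int\xi^2(\xi^2+\omega^2)^{-2}d\xi=\pi/2\omega$ and $\int(\xi^2+\omega^2)^{-2}d\xi=\pi/2\omega^3$.

Next, the following identities hold exactly:

$$
a_e=\mu'+u-g_e(I_0+J_0),\qquad a_h=\mu'-u-g_h(I_0-J_0).
$$

Indeed, their combination $t_ea_e+t_ha_h=m_h-m_e$ is (4) together with the definition of $\mu'$. Their difference is (7), because $E-E_0=t_et_h(a_e-a_h)/(t_e+t_h)$. Thus

$$
\Sigma=\operatorname{diag}\big(g_e(I_0+J_0),\,g_h(J_0-I_0)\big).
$$

This proves the bound on $\Sigma$ and the first relation in (8). Finally, (S1) gives

$$
\mathcal S(T^{-1}Z^2T^{-1})=\Big[\frac{\zeta}{(1-\lambda^2)^{3/2}}+o(1)\Big]Z^2,
$$

which proves the second. ∎

## S2. Finite samples

We prove Proposition 2, writing out the case $\tau=1$. For general $\tau$, replace $U,\Sigma,\mathcal S$ by $\tau U,\tau^2\Sigma,\tau^2\mathcal S$. No bound becomes worse. "Typically" means with probability $1-o(1)$.

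**Momentum sums.** Across a momentum cell of side $2\pi/\ell$, both $T$ and $\kappa$ change by at most

$$
C(\sqrt\kappa+\alpha)/\ell\lesssim L^{-6}/\varphi.
$$

Consequently (8) remains valid on the torus, with a slightly larger $\theta<1$. Sums of products of $\varphi$ and its translates are bounded by constants times the corresponding integrals.

Let $D=\delta L^{20}$, $P=1_{\{\kappa\le D\}}$ and $Q=1-P$. Let $K=\varphi^{1/2}$, $K_P=KP$ and $K_Q=KQ$. Then

$$
\langle\varphi\rangle\lesssim L,\qquad \langle P\varphi\rangle\lesssim\ln L,\qquad
\langle Q\varphi^2\rangle\lesssim D^{-1},\qquad \operatorname{rank}P\lesssim L^{33}.
\tag{S2}
$$

Also $\|K\|^2\le1/\delta$ and $\|K_Q\|^2\lesssim1/D$. Since $D^2\ll\delta$, we have $\varphi\asymp(||k|^2-\mu|+\delta)^{-1}$ on the support of $P$.

We will show that $X=K\hat HK$ typically satisfies

$$
\|X^{-1}\|\le L^3.
\tag{S3}
$$

**Two concentration inequalities.** Let $a$ label sites and orbitals, and let $Y_a$ be fixed matrices with dimensions at most $n$. Conditioning on the $|U_a|$ and applying the matrix Rademacher bound [20] gives, with probability at least $1-1/L$,

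$$
\Big\|\sum_aU_aY_a\Big\|^2\lesssim\ln(nL)\max\Big(\Big\|\sum_ag_aY_aY_a^\dagger\Big\|,\Big\|\sum_ag_aY_a^\dagger Y_a\Big\|\Big).
\tag{S4}
$$

For a Hermitian $n\times n$ matrix $M=M_0+\sum_aU_aY_a$, define

$$
M_{\rm free}=M_0\otimes1+\sum_a\sqrt{g_a}\,Y_a\otimes(c_a+c_a^\dagger).
$$

The $c_a^\dagger$ are creation operators on the full Fock space, so $c_ac_{a'}^\dagger=\delta_{aa'}$. Put

$$
\sigma_M^2=\Big\|\sum_ag_aY_a^2\Big\|,\qquad
v_M^2=\sup_{\|F\|_{\rm HS}=1}\mathbb E|\operatorname{Tr}F(M-M_0)|^2,\qquad
R_M=\max_a\operatorname{ess\,sup}\|U_aY_a\|.
$$

Theorem 2.10 of [12] and Theorem 2.6 of [13] together give the following. With probability at least $1-(n+1)e^{-\nu}$, every eigenvalue of $M$ lies within

$$
C\big[(v_M\sigma_M)^{1/2}(\ln n)^{3/4}+v_M\nu^{1/2}+R_M^{1/3}\sigma_M^{2/3}\nu^{2/3}+R_M\nu\big]
\tag{S5}
$$

of the spectrum of $M_{\rm free}$.

### A. Removing large momenta

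On the whole torus, $\ln(nL)\lesssim L$. Equations (S2) and (S4) give, typically,

$$
\|K_QUK_Q\|\lesssim L^{-9},\qquad \|K_QUK_P\|\lesssim L.
$$

Also $\|K_Q\Sigma K_Q\|\lesssim L^{-19}$. Since $\varphi T$ and its inverse are bounded, $X_{QQ}^{-1}=(\varphi T)^{-1}+O(L^{-9})$. The Schur complement on the range of $P$ is therefore

$$
X_S=K_P\big[T+\Sigma+U-UQT^{-1}U\big]K_P+O(L^{-7}).
$$

The quadratic term has mean $K_P\mathcal S(QT^{-1})K_P$. The centered products $U_aU_{a'}$ are uncorrelated for distinct unordered pairs, and $\|K_P|a\rangle\|^2\lesssim\ln L$. The fluctuation of this term thus has mean square Hilbert–Schmidt norm at most

$$
C\delta^2(\ln L)^2\operatorname{Tr}(QT^{-2})\lesssim\delta^2(\ln L)^2\ell^2/D\lesssim L^{-7}(\ln L)^2.
$$

By Markov's inequality and (8), typically

$$
X_S=K_P\big[T+\mathcal S(PT^{-1})+U\big]K_P+O(L^{-1/2}).
\tag{S6}
$$

The dimension is now only a power of $L$, which is what makes (S5) useful.

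### B. Removing forward scattering

On each orbital, split $U=U^<+U^>$ into Fourier modes with $|q|\le q_0$ and $|q|>q_0$, where $q_0=\alpha L^{1/2}$. Each part has the form $U^\lessgtr=\sum_aU_aB_a^\lessgtr$, with real diagonal matrices $B_a^\lessgtr$.

The two parts are uncorrelated. Hence $\mathcal S=\mathcal S^<+\mathcal S^>$, where $\mathcal S^\lessgtr(Y)=\mathbb E[U^\lessgtr YU^\lessgtr]$. In particular, $\mathcal S^>(Y)\le\mathcal S(Y)$ for $Y\ge0$.

On the support of $P$,

$$
\varphi(k)\lesssim\frac{1}{\sqrt\mu\,(||k|-\sqrt\mu|+\alpha)}.
$$

The integral of $P\varphi$ over any disc of radius $2q_0$ is therefore $O(q_0\ln L/\sqrt\mu)=O(L^{-1/2}\ln L)$. So, for translation-invariant $Y$ with $\|Y(k)\|\lesssim P\varphi(k)$,

$$
\|\mathcal S^<(Y)\|\lesssim\delta L^{-1/2}\ln L.
$$

Apply this with $Y=PT^{-1}$, and with $Y=K_P^2$ in (S4). Typically,

$$
X_S=M+O(L^{-1/4}\ln L),\qquad
M=K_P\big[T+\mathcal S^>(PT^{-1})+U^>\big]K_P.
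\tag{S7}
$$

### C. Comparison with the free model

From (S2), $\sigma_M^2\lesssim\ln L$. Since $B_a^>=|a\rangle\langle a|-B_a^<$ and $\|B_a^<\|\lesssim q_0^2\asymp\delta$, we also have $R_M\lesssim\sqrt\delta\,\ln L$.

The Fourier coefficients of $U$ are orthogonal and have variances $g_j/\ell^2$. The Cauchy–Schwarz inequality in $k$ then gives

$$
v_M^2\lesssim\delta\sup_{|q|>q_0}\big\langle(P\varphi)(k)\,(P\varphi)(k+q)\big\rangle.
$$

The region $|k|<\sqrt\mu/2$ contributes $O(\mu^{-1}\ln L)$ to the average. For larger $|k|$ we use polar coordinates. For any real $c$ and any $R,y>0$, the set $\{\vartheta:|c+R\cos\vartheta|\le y\}$ has measure $O(\sqrt{y/R})$. Consequently

$$
\int_0^{2\pi}\frac{d\vartheta}{|c+2|k||q|\cos\vartheta|+\delta}
\lesssim(\delta|k||q|)^{-1/2}\lesssim\delta^{-1}L^{-1/4}.
$$

The radial integral is $O(\ln L)$, so $v_M^2\lesssim L^{-1/4}\ln L$.

Now take $\nu=(\ln L)^2$ in (S5). Typically,

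$$
\operatorname{sp}M\subset\operatorname{sp}M_{\rm free}+O\big(L^{-1/16}(\ln L)^2\big).
\tag{S8}
$$

### D. The gap of the free model

We use a Fock-space factorization in the manner of Ref. [21]. All operators are now restricted to the range of $P$. Set

$$
\Lambda=\sum_a\sqrt{g_a}\,PB_a^>P\otimes c_a^\dagger,
\qquad\text{so that}\qquad
\Lambda^\dagger Y\Lambda=P\mathcal S^>(Y)P.
$$

Expanding the product verifies the identity

$$
M_{\rm free}=K(T+\Lambda^\dagger)T^{-1}(T+\Lambda)K=N^\dagger(\varphi T)N,
\qquad N=K^{-1}(1+T^{-1}\Lambda)K.
$$

The stability relation in (8) gives

$$
\|ZT^{-1}\Lambda Z^{-1}\|^2\le\|Z^{-1}\mathcal S(T^{-1}Z^2T^{-1})Z^{-1}\|\le\theta^2.
$$

Hence $(1+T^{-1}\Lambda)^{-1}$ exists and has norm $O(1)$. Furthermore,

$$
N^{-1}=1-K^{-1}T^{-1}\Lambda\,(1+T^{-1}\Lambda)^{-1}K,
\qquad
\|K^{-1}T^{-1}\Lambda\|^2\lesssim\|\mathcal S(P\varphi)\|\lesssim\delta\ln L.
$$

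It follows that $\|N^{-1}\|^2\lesssim\ln L$, and thus $\|M_{\rm free}^{-1}\|\lesssim\ln L$.

The errors in (S7) and (S8) are much smaller than $1/\ln L$. So typically $\|X_S^{-1}\|\lesssim\ln L$. Block inversion then gives $\|X^{-1}\|\lesssim L^2\ln L$, which proves (S3).

### E. Spatial decay

We have $R_B(E)=Z^{1/2}KX^{-1}KZ^{1/2}$ and $\sup\kappa\varphi\lesssim L$. Also $R_B(z)=R_B(E)\,(H-E)R_B(z)$, where the last factor has norm at most one. On the event (S3), for every $z=E+i\eta$,

$$
\|R_B(z)\|\lesssim L^3/\delta,\qquad \|\sqrt\kappa\,R_B(z)\|\lesssim L^3/\alpha.
\tag{S9}
$$

Center $B$ at the origin, and put $f(x)=L^2\cos(2\pi x_1/\ell)$ and $\beta=\alpha L^{-4}$. First and second differences of $f$ are $O(\beta)$ and $O(\beta^2)$. In the hopping terms, write $\psi(y)=\psi(x)+[\psi(y)-\psi(x)]$. This gives

$$
\|(e^fHe^{-f}-H)\psi\|\lesssim\beta\|\sqrt\kappa\,\psi\|+(\beta^2+\beta\alpha)\|\psi\|.
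$$

By (S9), this perturbation times $R_B(z)$ has norm $O(1/L)$. Hence $\|e^fR_B(z)e^{-f}\|\lesssim L^3/\delta$.

On $B^\circ$ we have $f\ge L^2/2$, while $f=-L^2+o(1)$ on the two sides $x_1\approx\pm\ell/2$. Repeating the argument with $x_2$ gives

$$
\|1_{B^\circ}R_B(z)1_{\partial B}\|\lesssim L^3\delta^{-1}e^{-3L^2/2}\ll e^{-L^2}.\qquad ∎
$$

## S3. Scaling to infinite volume

We prove Lemma 3. This is a fixed-energy multiscale argument [22], included to make the dependence on $w$ explicit. We use the Wegner and a priori fractional-moment bounds [16,18]:

$$
\mathbb P(\|R_B(z)\|>1/\rho)\le C\ell^2\rho/w,\qquad
\mathbb E\|G(x,y;z)\|^{1/2}\le Cw^{-1/2}.
\tag{S10}
$$

**One scaling step.** Tile the plane with cells of side $\ell/3$. Each cell is the core $B^\circ$ of a square $B$ of side $\ell$. Suppose that $B$ is $\rho$-good and that $(H-z)\psi=0$ on $B$. The periodic restriction differs from $H$ only at $\partial B$, so

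$$
\|1_{B^\circ}\psi\|\le C\rho\max_{\mathcal Q}\|1_{\mathcal Q}\psi\|,
\tag{S11}
$$

where $\mathcal Q$ runs over cells at distance at most two cells from $B^\circ$.

Take a square $B'$ of side $50\ell$. Fifty layers of cells surround its core. Consider two disjoint shells of 19 layers each, both avoiding the outermost layer. If each small square is bad with probability at most $p$, independence shows that both shells contain a bad square with probability at most $Cp^2$.

Otherwise one shell contains only good squares. Let $\psi=R_{B'}1_{\partial B'}f$ with $\|f\|=1$. Five iterations of (S11) bound the norm of $\psi$ on the middle layer of that shell by $C\rho^5\|R_{B'}\|$.

Let $\Theta$ be the indicator of a square whose boundary runs through this layer. Then $\Theta\psi=R_{B'}[H,\Theta]\psi$, and so

$$
\|1_{B'^\circ}\psi\|\le C\rho^5\|R_{B'}\|^2.
$$

If $\|R_{B'}\|\le1/\rho$ and $c_0$ is small, $B'$ is therefore $\rho^2$-good.

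**Iteration.** Set $\ell_n=50^n\ell$ and $\rho_n=\rho^{2^n}$. Let $p_n$ be the probability that a square of side $\ell_n$ is not $\rho_n$-good. We have shown that

$$
p_{n+1}\le Cp_n^2+C\ell_{n+1}^2\rho_n/w.
$$

The hypothesis gives $\ell^2\rho_n/w\le c_0^{2^n}$. For small $c_0$, induction yields $p_n\le(2C)^{-1}2^{-2^n}$.

For distant sites $x,y$, choose the largest $n$ with $\ell_n<|x-y|_\infty$, and a square of side $\ell_n$ with $x$ in its core. If this square is good, the resolvent identity gives

$$
\|G(x,y)\|\le C\rho_n\sum_{x'}\|G(x',y)\|,
$$

with $O(\ell_n)$ sites $x'$ near its boundary. If it is bad, we use the Cauchy–Schwarz inequality. By (S10),

$$
\mathbb E\|G(x,y)\|^{1/4}\le Cw^{-1/4}\big(\ell_n\rho_n^{1/4}+p_n^{1/2}\big).
$$

Since $\ln2/\ln50>1/6$, this proves (2).

**Constancy of the Chern number.** We follow the homotopy method of Ref. [23]. The second bound in (S10) implies that $E$ is almost surely not an eigenvalue. Write $\Pi$ as a contour integral of $G$ that crosses the real axis at $E$. On the vertical segment through $E$, use

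$$
\mathbb E\|G(x,y)\|\le|\eta|^{-3/4}\,\mathbb E\|G(x,y)\|^{1/4}.
$$

On the rest of the contour, use the Combes–Thomas bound [16]. Together these give $\mathbb E\|\Pi(x,y)\|\le Ce^{-c|x-y|^{1/6}}$, uniformly along the path.

At each fixed point of the path, $\Pi$ is almost surely strongly continuous, because $E$ is not an eigenvalue. Up to a constant factor, $\mathcal C$ equals

$$
\sum_{x,y}(x_1y_2-x_2y_1)\,\mathbb E\operatorname{tr}\big[\Pi(0,x)\Pi(x,y)\Pi(y,0)\big].
$$

Each term is continuous along the path. The Cauchy–Schwarz inequality and the decay of $\Pi$ give a uniform summable bound. Thus $\mathcal C$ is continuous and, being an integer, constant. ∎
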